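\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}

\title{A short proof of Wang's limit theorems for the largest eigenvalue of random matrix models with rank one external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\acc}{\mathbf{a}_c}
\newcommand{\re}{\mathbf{e}}
\newcommand{\JV}{\mathcal{J}_V}
\newcommand{\AV}{\mathcal{A}_V}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\xm}{\xi_{\max}(n)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pv}{p.v.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
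\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\maketitle

\begin{abstract}
D.~Wang found the limiting location of the largest eigenvalue, and its supercritical fluctuations, in the real symmetric, Hermitian and Hermitian self-dual matrix models with a one-band potential and a rank one external source. We give a short real-variable proof of these results. Once the spectral weight of the largest eigenvalue is eliminated, the other weights become independent gamma variables, and the law of large numbers for their sum replaces the Jack polynomials, contour integrals and steepest descent analysis of the original proof. The only asymptotic result we quote is Johansson's central limit theorem for the model without source, which the original proof also uses. The argument is the same for even and odd dimension.
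\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $M$ be an $n \times n$ self-adjoint matrix with real ($\beta = 1$), complex ($\beta = 2$) or quaternion ($\beta = 4$) entries, with eigenvalues $\lambda_1, \dots, \lambda_n$. We study the largest eigenvalue $\xm$ when the probability density function (p.d.f.) of $M$ is proportional to
\begin{equation} \label{eq:model}
  e^{-\theta n (\Tr V(M) - a M_{11})}, \qquad \theta := \beta/2, \quad a > 0,
\end{equation}
where $\Tr V(M) = \sum_j V(\lambda_j)$. This is the model with potential $V$ and external source $\diag(a, 0, \dots, 0)$, normalized as in \cite{Wang}. The quaternion case is equivalent to the $2n \times 2n$ Hermitian self-dual model.

When $a$ passes a critical value, the largest eigenvalue leaves the rest of the spectrum. For $\beta = 2$ this was shown for the Laguerre and Gaussian potentials in \cite{BBP} and \cite{Peche}, and for general analytic potentials in \cite{BW} and \cite{BBLP}. If $V$ is not convex, the limit can jump as $a$ varies, and at a jump it is random. Wang \cite{Wang} established this picture for $\beta = 1, 2, 4$ and one-band polynomial potentials. His proof derives a contour integral for the p.d.f.\ of $\xm$ from a Jack polynomial expansion, and analyzes it in six ranges of the variable. The integrand is a complex-valued average, whose modulus and phase are treated separately by means of Johansson's theorem \cite{Johansson}. The contour formula was found independently by Mo \cite{Mo} in the real Wishart case, and Forrester \cite{Forrester} gave a short derivation of it from the distribution of the spectral weights.

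Closest in method to the present paper are the works of Guionnet and Ma\"ida \cite{GM} and Ma\"ida \cite{Maida}. The first finds the exponential growth rate of the rank one spherical integral by tilting Gaussian variables. The second combines this rate with a continuity theorem and with the strategy of \cite{BDG}, which singles out the largest eigenvalue, to obtain large deviations for $\xm$ when $V$ is quadratic. We follow the same outline in locating $\xm$. Exponential rates, however, determine neither the fluctuations nor the probabilities of competing limits. These require the spherical integral up to a factor $1 + o(1)$ when an outlier carries a macroscopic weight, a regime that the second order result of \cite{GM} excludes.

We obtain both levels of precision from one identity. The spectral weights are coupled only through the value of their sum. We use this constraint to eliminate the weight of the largest eigenvalue $u$. If $y_1, \dots, y_{n-1}$ are the other eigenvalues, the spherical integral then becomes a constant times
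\begin{equation} \label{eq:idea}
  e^{\theta n a u} \prod_{j} (u - y_j)^{-\theta} \, \E \big[ (a - S)^{\theta - 1} \one_{S < a} \big], \qquad S = \frac{1}{n} \sum_j \frac{\gamma_j}{u - y_j},
\end{equation}
where the $\gamma_j$ are independent gamma variables of mean $1$. In the supercritical regime $S$ converges to a constant less than $a$, so the expectation has an evident limit. One more real parameter gives the exponential rate in the remaining regime. It is known that such an integral can be written as the density of a sum of gamma variables \cite{KW}, and our elimination is analogous to the use of the condensate as a particle reservoir in the ideal Bose gas \cite{NBGIR}. Our contribution is to show that these devices yield all four theorems of \cite{Wang}. No result of \cite{Wang}, \cite{BW}, \cite{GM} or \cite{Maida} is assumed.

\subsection{Assumptions on $V(x)$}

Let $\mu$ be the equilibrium measure of $V$, and write $\mu(f) = \int f \, d\mu$. Put
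\[
  \gf(x) := \int \log \lvert x - y \rvert \, d\mu(y), \qquad \phi(x) := V(x) + \ell - 2\gf(x),
\]
where $\ell$ is the constant for which $\phi = 0$ on the support of $\mu$ and $\phi \geq 0$ elsewhere. Our hypotheses are those of \cite{Wang}.

\begin{condition} \label{c1}
  The potential is a nonconstant polynomial whose degree is even and whose leading coefficient is positive.
\end{condition}
\begin{condition} \label{c2}
  The support of $\mu$ is one interval $J = [b_1, b_2]$.
\end{condition}
\begin{condition} \label{c3}
  The density of $\mu$ is $\sqrt{(x - b_1)(b_2 - x)}$ times a polynomial without real zeros.
\end{condition}
\begin{condition} \label{c4}
  We have $\phi > 0$ on $\R \setminus J$.
\end{condition}

Adding a constant to $V$ does not change the model, so we take $V \geq 0$.

\subsection{Preliminary notations} \label{sec:notation}

We keep the notation of \cite{BW, Wang}. Let $\re := b_2$, and for $x \geq \re$ let
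\[
  \Hf(x; a) := ax - \gf(x) + \ell, \qquad \Gf(x; a) := \Hf(x; a) - \phi(x) = ax + \gf(x) - V(x).
\]
Primes denote derivatives in $x$, and the second argument is $a$ when it is omitted. The function $\Hf$ is strictly convex and tends to $+\infty$. Let $c(a)$ be its minimizer on $[\re, \infty)$, which is continuous and nonincreasing in $a$. Since $\gf'(\re) = \frac12 V'(\re)$, we have $c(a) = \re$ if $a \geq \frac12 V'(\re)$. Otherwise $c(a) > \re$ and $\Hf'(c(a)) = 0$. Define
\begin{gather*}
  \AV := \{ a > 0 : \Gf(x) > \Hf(c(a)) \text{ for some } x > c(a) \}, \qquad \acc := \inf \AV, \\
  \Gf_{\max} := \max_{x \geq c(a)} \Gf(x), \qquad \JV := \{ a \geq \acc : \Gf \text{ has several maximizers on } [c(a), \infty) \}.
\end{gather*}
For $a > \acc$ these maximizers are finitely many points $x_1 < \dots < x_r$ of $(c(a), \infty)$; see Lemma \ref{lem:max}. When $r = 1$ the maximizer is also called $x_0(a)$.

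The symbol $\Prob$ refers to the model \eqref{eq:model}. The symbols $\PP$ and $\E$ refer to two independent auxiliary families of random variables:
\begin{itemize}
\item $y = (y_1, \dots, y_{n-1})$, with p.d.f.\ proportional to $\prod_{i < j} \lvert y_i - y_j \rvert^{\beta} \prod_j e^{-\theta (n-1) V(y_j)}$;
\item $\gamma_1, \dots, \gamma_{n-1}$, independent, each with p.d.f.\ $\theta^{\theta} t^{\theta - 1} e^{-\theta t} / \Gamma(\theta)$ on $(0, \infty)$, hence with mean $1$ and variance $1/\theta$.
\end{itemize}
Let $X_n(f) := \sum_{j=1}^{n-1} f(y_j) - n \mu(f)$. Call $f \colon \R \to \R$ \emph{admissible} if it is of class $C^9$, it is bounded above, and $\lvert f' \rvert$ is bounded by a polynomial. We use the following case of Johansson's theorem, whose smoothness hypothesis is local Sobolev regularity of order greater than $17/2$.

\begin{prop}[{\cite[Theorem 2.4]{Johansson}}] \label{prop:J}
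  Let $\beta > 0$ and assume Conditions \ref{c1}--\ref{c3}. For every admissible $f$,
  \[
    \lim_{n \to \infty} \log \E e^{X_n(f)} = \Lambda(f) := -\mu(f) + (\theta^{-1} - 1) \int_J f \, d\nu + \theta^{-1} A(f).
  \]
  Here $\nu$ is the signed measure on $J$ given in \cite[(3.54)]{Johansson}, and
  \[
    A(f) = -\frac{1}{4\pi^2} \int_J \frac{f(x)}{\sqrt{(x - b_1)(b_2 - x)}} \, \pv \int_J \frac{f'(s) \sqrt{(s - b_1)(b_2 - s)}}{s - x} \, ds \, dx.
  \]
\end{prop}

The term $-\mu(f)$ appears because we center $n - 1$ summands by $n\mu(f)$. The proofs use only that $\Lambda(f)$ is finite and is determined by the restriction of $f$ to $J$. Finally, put
\begin{align}
  f_{u,z}(x) &:= \theta \big( 2 \log(u - x) - \log(z - x) - V(x) \big) && (\re < u \leq z, \ x < u), \notag \\
  \M(u) &:= \Hf'(u)^{\theta - 1} e^{\Lambda(f_{u,u})} > 0 && (u > c(a)). \label{eq:M}
\end{align}
The function $\M_{\beta}$ of \cite{Wang} is $\theta^{\theta - 1} \Gamma(\theta) \M$. The constant factor cancels from all probabilities below.

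\subsection{Statement of main results}

Assume Conditions \ref{c1}--\ref{c4}, and let $n \to \infty$ through all integers. The first theorem is \cite[Theorem 1.1]{Wang}.

\begin{thm} \label{thm:location}
  Fix $a > 0$.
  \begin{enumerate}[label=(\alph*)]
  \item If $a < \acc$, or if $a = \acc = \frac12 V'(\re)$ and $a \notin \JV$, then $\xm \to \re$ almost surely.
  \item If $a > \acc$ and $a \notin \JV$, then $\xm \to x_0(a)$ almost surely.\footnote{The second hypothesis is printed as $\acc \notin \JV$ in \cite{Wang}. The definition of $x_0(a)$ and the proof given there show that $a \notin \JV$ is meant.}
  \item If $a > \acc$, $a \in \JV$ and $\Gf''(x_i) \neq 0$ for all $i$, then the law of $\xm$ converges weakly to $\sum_{i=1}^r p_i \delta_{x_i}$. The $p_i$ are positive, have sum $1$, and are proportional to $\M(x_i) / \sqrt{-\Gf''(x_i)}$.
  \end{enumerate}
  Parts (a) and (b) hold for every coupling of the matrices of different sizes.
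\end{thm}

The second theorem describes the supercritical fluctuations. For $a > \acc$, let $2k_i$ be the order of the first nonvanishing derivative of $\Gf$ at $x_i$, and put
\[
  \sigma_i := \left( \frac{-\theta n \, \Gf^{(2k_i)}(x_i)}{(2k_i)!} \right)^{-1/(2k_i)}.
\]

\begin{thm} \label{thm:fluct}
  Fix $a > \acc$, and let the source in \eqref{eq:model} have strength $a_n = a + t_n/n$, where $t_n = O(\log n)$. With $x_i$, $k_i$, $\sigma_i$ and $\M$ computed at $a$, let
  \[
    B_i(T) := e^{\theta t_n x_i} \M(x_i) \, \sigma_i \int_{-\infty}^T e^{-s^{2k_i}} ds.
  \]
  Then for $1 \leq i \leq r$ and $T \in \R$,
  \[
    \Prob \big( \xm < x_i + \sigma_i T \big) = \frac{\sum_{j < i} B_j(\infty) + B_i(T)}{\sum_{j=1}^r B_j(\infty)} + o(1).
  \]
\end{thm}

\begin{rmk}
  This contains the other three theorems of \cite{Wang}, with the same constants. Theorem 1.2 there is the case $r = 1$, $t_n = 0$. Theorem 1.3 is the case $k_1 = \dots = k_r = 1$, $t_n = \alpha$. Theorem 1.4 is the case $r = 2$, $k_1 = 1$, $k_2 = k$, $t_n = \alpha - q \log n$, where $\theta q (x_2 - x_1) = \frac12 - \frac{1}{2k}$, so that $B_1$ and $B_2$ contain the same power of $n$. When $k_i = 1$, replacing $T$ by $T/\sqrt{2}$ gives the standard normal distribution function. Since $t_n$ is an arbitrary sequence, the limits are uniform for bounded $\alpha$.
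\end{rmk}

\begin{rmk}
  The proofs work for every $\beta > 0$ if the eigenvalue p.d.f.\ \eqref{eq:jpdf} is taken as the definition of the model. This agrees with the definition by Jack polynomials in \cite[Appendix A]{Wang}; see \cite[Section 2.2]{MP}.
\end{rmk}

Section \ref{sec:pdf} gives the exact formula for the p.d.f.\ of $\xm$ and deduces its asymptotics from a law of large numbers, Proposition \ref{prop:lln}. Section \ref{sec:thms} proves the two theorems, and Section \ref{sec:lln} proves Proposition \ref{prop:lln}. Throughout, $C$ denotes a constant independent of $n$.

\section{The p.d.f.\ of the largest eigenvalue} \label{sec:pdf}

Write $M = Q \diag(\lambda_1, \dots, \lambda_n) Q^{-1}$. Then $a M_{11} = \sum_j w_j \lambda_j$, where $w_j = a \lvert Q_{1j} \rvert^2$. Under Haar measure the first row of $Q$ is uniform on the unit sphere of $\R^{\beta n}$. Hence $w$ has density proportional to $\prod_j w_j^{\theta - 1}$ on the simplex $\{ w_j > 0, \ \sum_j w_j = a \}$. The eigenvalues therefore have a symmetric p.d.f.\ proportional to
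\begin{equation} \label{eq:jpdf}
  I(\lambda) \prod_{i < j} \lvert \lambda_i - \lambda_j \rvert^{\beta} \prod_{j=1}^n e^{-\theta n V(\lambda_j)}, \qquad
  I(\lambda) := \int e^{\theta n \sum_{j=1}^n w_j \lambda_j} \, w_n^{\theta - 1} \prod_{j=1}^{n-1} \frac{(\theta n)^{\theta} w_j^{\theta - 1}}{\Gamma(\theta)} \, dw_j,
\end{equation}
where the integral is over the simplex and $w_n = a - \sum_{j < n} w_j$. Call the largest eigenvalue $u$ and integrate over the others. This shows that the p.d.f.\ of $\xm$ is proportional to
\begin{equation} \label{eq:rho}
  \rho_n(u; a) := e^{\theta n (\mu(V) - V(u))} \E \bigg[ I(y, u) \prod_{j=1}^{n-1} (u - y_j)_+^{2\theta} \, e^{-\theta V(y_j)} \bigg],
\end{equation}
where $t_+ = \max(t, 0)$.

\subsection{An exact formula}

Let $\re < u \leq z$. On the event $\Omega := \{ \max_j y_j < u \}$ define
\begin{equation} \label{eq:SWY}
  S := \frac{1}{n} \sum_{j=1}^{n-1} \frac{\gamma_j}{z - y_j}, \qquad W := e^{X_n(f_{u,z})}, \qquad Y := (a - S)^{\theta - 1} \one_{S < a}.
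\end{equation}
Off $\Omega$, set $S = W = Y = 0$.

\begin{prop} \label{prop:exact}
  For $a > 0$ and $\re < u \leq z$,
  \begin{equation} \label{eq:exact}
    \rho_n(u; a) = e^{\theta n (\Hf(z; a) - \phi(u))} \E \big[ W Y e^{-\theta n (z - u)(a - S)} \big].
  \end{equation}
\end{prop}

\begin{proof}
  Fix $y$ with $\max_j y_j < u$. On the simplex,
  \[
    w_n u + \sum_{j < n} w_j y_j = az - (z - u) w_n - \sum_{j < n} (z - y_j) w_j.
  \]
  The function $(\theta n)^{\theta} w^{\theta - 1} e^{-\theta n (z - y_j) w} / \Gamma(\theta)$ of $w > 0$ is $(z - y_j)^{-\theta}$ times the p.d.f.\ of $\gamma_j / (n (z - y_j))$. When $w_1, \dots, w_{n-1}$ are replaced by these random variables, $w_n$ becomes $a - S$. Thus
  \[
    I(y, u) = e^{\theta n a z} \prod_j (z - y_j)^{-\theta} \, \E \big[ Y e^{-\theta n (z - u)(a - S)} \bigm| y \big],
  \]
  which is \eqref{eq:idea} when $z = u$. Insert this in \eqref{eq:rho}. The products over $j$ combine to
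  \[
    \exp \sum_j f_{u,z}(y_j) = W e^{\theta n (2\gf(u) - \gf(z) - \mu(V))},
  \]
  and $az - \gf(z) + 2\gf(u) - V(u) = \Hf(z; a) - \phi(u)$.
\end{proof}

The next proposition says that $S$ may be replaced by $\gf'(z)$ in the factor $Y$. It is proved in Section \ref{sec:lln}.

\begin{prop} \label{prop:lln}
  Let $(a_n, u_n, z_n) \to (a, u, z)$, where $u_n \leq z_n$, $a > 0$, $u > \re$ and $z > c(a)$. Define $S, W, Y$ by \eqref{eq:SWY} with the parameters $(a_n, u_n, z_n)$. Then $a_n - S \to \Hf'(z) > 0$ in probability. Moreover, for any events $\mathcal{E}_n$ with $\PP(\mathcal{E}_n) \to 1$,
  \[
    \E [ W Y \one_{\mathcal{E}_n} ] \to \Hf'(z)^{\theta - 1} e^{\Lambda(f_{u,z})}.
  \]
\end{prop}

\subsection{Computation and estimation of $\rho_n(u)$}

Fix a sequence of positive numbers $a_n \to a > 0$, and write $\rho_n(u) = \rho_n(u; a_n)$ and $c = c(a)$. Define
\begin{equation} \label{eq:F}
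  \Ff(u) :=
  \begin{cases}
    -\infty & \text{if } u < \re, \\
    \Hf(c) - \phi(u) & \text{if } \re \leq u \leq c, \\
    \Gf(u) & \text{if } u \geq c.
  \end{cases}
\end{equation}
On $[\re, \infty)$ we have $\Ff(u) = \Hf(\max(u, c)) - \phi(u)$. There $\Ff$ is continuous, and it tends to $-\infty$ at infinity.

\begin{prop} \label{prop:asy}
  Let $u_n \to u \in \R$.
  \begin{enumerate}[label=(\alph*)]
  \item If $u > c$, then $\rho_n(u_n) = e^{\theta n \Gf(u_n; a_n)} (\M(u) + o(1))$.
  \item If $u > \re$, then $\frac{1}{\theta n} \log \rho_n(u_n) \to \Ff(u)$.
  \item If $u \leq \re$, then $\limsup \frac{1}{\theta n} \log \rho_n(u_n) \leq \Ff(u)$.
  \item There is $L$ such that $\rho_n(v) \leq e^{-\theta n \lvert v \rvert}$ for all $n \geq 2$ and $\lvert v \rvert \geq L$.
  \end{enumerate}
\end{prop}

Since the sequence $u_n$ is arbitrary, (a) and (b) hold uniformly on compact subsets of $(c, \infty)$ and $(\re, \infty)$ respectively, and $\M$ is continuous.

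\begin{proof}
  (a) Apply Propositions \ref{prop:exact} and \ref{prop:lln} with $z_n = u_n$.

  (b) Apply them with a fixed $z > \max(u, c)$. Where $Y \neq 0$, the exponential inside the expectation in \eqref{eq:exact} is at most $1$. On $\mathcal{E}_n = \{ a_n - S \leq 2\Hf'(z) \}$ it is at least $e^{-2\theta n (z - u_n) \Hf'(z)}$. So all limit points of $\frac{1}{\theta n} \log \rho_n(u_n)$ lie between
  \[
    \Hf(z) - \phi(u) - 2 (z - u) \Hf'(z) \qquad \text{and} \qquad \Hf(z) - \phi(u).
  \]
  Let $z \downarrow \max(u, c)$. If $u \geq c$, then $z - u \to 0$. If $\re < u < c$, then $\Hf'(z) \to 0$. In both cases the two bounds tend to $\Ff(u)$.

  (d) If all $y_j < v$, then $I(y, v) \leq e^{\theta n a_n v} I(0)$. By the Dirichlet integral and Stirling's formula,
  \[
    I(0) = a_n^{\theta n - 1} (\theta n)^{\theta (n-1)} \Gamma(\theta) / \Gamma(\theta n) \leq C^n.
  \]
  Also $(v - x)^2 e^{-V(x)} \leq (1 + v^2)(1 + x^2) e^{-V(x)} \leq C (1 + v^2)$. Hence \eqref{eq:rho} gives, for all real $v$,
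  \begin{equation} \label{eq:crude}
    \rho_n(v) \leq \big( C (1 + v^2) e^{a_n v - V(v)} \big)^{\theta n} \, \PP \big( \max_j y_j < v \big).
  \end{equation}
  This proves (d), because $V$ grows at least quadratically.

  (c) Suppose that $u < \re$, and fix $v \in (u, \re)$. Given $K > 0$, choose a smooth $\psi$ with compact support in $(v, \infty)$ and $\mu(\psi) = -K$. If all $y_j < v$, then $X_n(\psi) = nK$. By Proposition \ref{prop:J},
  \[
    \PP \big( \max_j y_j < v \big) \leq e^{-nK} \E e^{X_n(\psi)} = O(e^{-nK}).
  \]
  As $K$ is arbitrary, \eqref{eq:crude} shows that the upper limit is $-\infty$.

  Suppose that $u = \re$. By \eqref{eq:jpdf} and \eqref{eq:rho}, $e^{\theta n V(v)} \rho_n(v)$ is nondecreasing in $v$. By (b), the upper limit is therefore at most $\Ff(v) + V(v) - V(\re)$ for every $v > \re$. Let $v \downarrow \re$.
\end{proof}

\section{Proofs of Theorems \ref{thm:location} and \ref{thm:fluct}} \label{sec:thms}

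\subsection{Proof of Theorem \ref{thm:location}(a) and (b)}

\begin{lem} \label{lem:conc}
  Let the source have strength $a_n \to a > 0$. If an open set $U \subset \R$ contains all maximizers of $\Ff$, then $\Prob(\xm \notin U) = O(e^{-\eta n})$ for some $\eta > 0$.
\end{lem}

\begin{proof}
  Let $\Ff^* = \max \Ff$. For each $\epsilon > 0$ there is a compact interval of positive length in $(\re, \infty)$ on which $\Ff > \Ff^* - \epsilon$. Thus Proposition \ref{prop:asy}(b) gives $\int_{\R} \rho_n \geq e^{\theta n (\Ff^* - o(1))}$.

  Take $L > \lvert \Ff^* \rvert$ in Proposition \ref{prop:asy}(d). The integral of $\rho_n$ outside $[-L, L]$ is $O(e^{-\theta n L})$. The set $\mathcal{K} = [-L, L] \setminus U$ is compact and $\Ff$ is upper semicontinuous, so parts (b) and (c) give
  \[
    \limsup \frac{1}{\theta n} \log \sup_{\mathcal{K}} \rho_n \leq \sup_{\mathcal{K}} \Ff < \Ff^*.
  \]
  Hence $\int_{\R \setminus U} \rho_n \big/ \int_{\R} \rho_n$ is exponentially small.
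\end{proof}

It remains to find the maximizers. The comparison in the next proof is taken from \cite[Lemma 1.2]{BW}.

\begin{lem} \label{lem:max}
  Under the hypothesis of Theorem \ref{thm:location}(a), the only maximizer of $\Ff$ is $\re$. If $a > \acc$, the maximizers of $\Ff$ are those of $\Gf$ on $[c, \infty)$, and they form a finite subset of $(c, \infty)$.
\end{lem}

\begin{proof}
  By Condition \ref{c4}, the maximum of $\Ff$ on $[\re, c]$ is $\Hf(c)$ and is attained only at $\re$. We compare it with the values of $\Ff = \Gf$ on $(c, \infty)$. Suppose that $0 < a' < a''$, and that $\Gf(x; a') \geq \Hf(c(a'); a')$ for some $x > c(a')$. Then $x > c(a'')$ and
  \[
    \Gf(x; a'') - \Hf(c(a''); a'') \geq \Gf(x; a'') - \Hf(c(a'); a'') \geq (a'' - a')(x - c(a')) > 0,
  \]
  so $a'' \in \AV$.

  If $a < \acc$, take $a' = a$ and $a'' \in (a, \acc)$. Since $a'' \notin \AV$, we get $\Gf < \Hf(c)$ on $(c, \infty)$, as required.

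  If $a = \acc = \frac12 V'(\re)$, then $c = \re$. By continuity $\AV$ is open, so it does not contain its infimum $a$. Thus $\Gf \leq \Hf(\re) = \Gf(\re)$ on $[\re, \infty)$, and $\re$ is the only maximizer when $a \notin \JV$.

  If $a > \acc$, take $a'' = a$ and $a' \in \AV$ with $a' < a$. We get $a \in \AV$, so $\Gf_{\max} > \Hf(c) \geq \Gf(c)$. The maximizers of $\Ff$ are thus those of $\Gf$, and they form a compact subset of $(c, \infty)$. This set is finite because $\Gf$ is analytic and nonconstant there.
\end{proof}

Parts (a) and (b) of Theorem \ref{thm:location} follow from these two lemmas, with $a_n = a$, and the Borel--Cantelli lemma. \qed

\subsection{Proofs of Theorems \ref{thm:fluct} and \ref{thm:location}(c)}

We apply Laplace's method. By Taylor's formula, $\theta n (\Gf(x_i + \sigma_i s) - \Gf_{\max}) \to -s^{2k_i}$ for fixed $s$. If $\delta > 0$ is small enough, independently of $n$, the same expression is at most $-s^{2k_i}/2$ whenever $\lvert \sigma_i s \rvert \leq \delta$. We also take $\delta$ so small that the intervals $[x_i - \delta, x_i + \delta]$ are disjoint and lie in $(c, \infty)$.

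We have $n \Gf(u; a_n) = n \Gf(u; a) + t_n u$ and $t_n \sigma_i \to 0$. So Proposition \ref{prop:asy}(a) gives
\[
  e^{-\theta n \Gf_{\max} - \theta t_n x_i} \rho_n(x_i + \sigma_i s) \to \M(x_i) e^{-s^{2k_i}},
\]
and for large $n$ the left side is at most $C e^{\lvert s \rvert - s^{2k_i}/2}$ on $\lvert \sigma_i s \rvert \leq \delta$. By dominated convergence, for $-\infty < T \leq \infty$,
\[
  \int_{x_i - \delta}^{x_i + \min(\delta, \sigma_i T)} \rho_n(u) \, du = e^{\theta n \Gf_{\max}} B_i(T) (1 + o(1)).
\]
By Lemmas \ref{lem:conc} and \ref{lem:max}, the $r$ intervals carry a fraction $1 - o(1)$ of $\int_{\R} \rho_n$. Therefore
\[
  \int_{\R} \rho_n(u) \, du = e^{\theta n \Gf_{\max}} \sum_{j=1}^r B_j(\infty) \, (1 + o(1)),
\]
and division proves Theorem \ref{thm:fluct}. If $t_n = 0$ and all $k_i = 1$, then $B_i(\infty)$ is proportional to $\M(x_i) / \sqrt{-\Gf''(x_i)}$. In that case the last two displays give $\Prob(\lvert \xm - x_i \rvert < \delta) \to p_i$ for every small $\delta$, which is Theorem \ref{thm:location}(c). \qed

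\section{Proof of Proposition \ref{prop:lln}} \label{sec:lln}

We first allow the test function in Proposition \ref{prop:J} to depend on $n$, by the usual uniform boundedness argument. Let $\mathcal{B}$ be the Banach space of $C^9$ functions with finite norm $\lVert \psi \rVert = \max_{0 \leq k \leq 9} \sup_{\R} \lvert \psi^{(k)} \rvert$. All its elements are admissible.

\begin{lem} \label{lem:unif}
  If $f$ is admissible and $f_n - f \to 0$ in $\mathcal{B}$, then $\E e^{X_n(f_n)} \to e^{\Lambda(f)}$.
\end{lem}

\begin{proof}
  For $m = 1, 2, \dots$, the set $\{ \psi \in \mathcal{B} : \sup_n \E e^{\lvert X_n(\psi) \rvert} \leq m \}$ is closed, convex and symmetric. These sets cover $\mathcal{B}$, by Proposition \ref{prop:J} applied to $\pm\psi$. By Baire's theorem one of them has an interior point, and so contains a ball $\lVert \psi \rVert \leq \delta$. On this ball Jensen's inequality gives $\E e^{\lvert X_n(\psi) \rvert} \leq m^{\lVert \psi \rVert / \delta}$. Hence
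  \[
    \E \big( e^{X_n(f_n - f)} - 1 \big)^2 \leq \E e^{2 \lvert X_n(f_n - f) \rvert} - 1 \to 0.
  \]
  Since $\E e^{X_n(2f)} = O(1)$, the Cauchy--Schwarz inequality gives $\E \lvert e^{X_n(f_n)} - e^{X_n(f)} \rvert \to 0$.
\end{proof}

We now prove Proposition \ref{prop:lln}. Fix $\re < d < d' < u$, and take $n$ so large that $u_n > d'$. Let $N$ be the number of $y_j$ greater than $d$. Choose $\psi \in \mathcal{B}$ with $\psi = 0$ on $J$ and $\psi \geq \one_{(d, \infty)}$. Then $N \leq X_n(\psi)$, so $1 + \E N \leq \E e^{X_n(\psi)} \to 1$. Thus
\begin{equation} \label{eq:N}
  \E N \to 0,
\end{equation}
and the event $\{ N = 0 \} \subset \Omega$ has probability tending to $1$. Fix a smooth $\chi \colon \R \to [0, 1]$ that equals $1$ on $(-\infty, d]$ and $0$ on $[d', \infty)$.

\paragraph{The factor $W$.}
Since $z_n \geq u_n$, there is a constant $K$ with $f_{u_n, z_n}(x) \leq \theta (\log(u_n - x) - V(x)) \leq K$ for all $x < u_n$. Put
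\[
  f_n := \chi f_{u_n, z_n} + (1 - \chi) K, \qquad f := \chi f_{u, z} + (1 - \chi) K, \qquad \tilde{W} := e^{X_n(f_n)}.
\]
Then $0 \leq W \leq \tilde{W}$, and $W = \tilde{W}$ if $N = 0$. The function $f$ is admissible, and
\[
  f_n(x) - f(x) = \theta \chi(x) \Big( 2 \log \frac{u_n - x}{u - x} - \log \frac{z_n - x}{z - x} \Big)
\]
tends to $0$ in $\mathcal{B}$. Lemma \ref{lem:unif}, applied to $f_n$ and its positive multiples, gives
\begin{equation} \label{eq:W}
  \E \tilde{W} \to e^{\Lambda(f_{u,z})}, \qquad \E \tilde{W}^p = O(1) \quad \text{for every } p > 0.
\end{equation}

\paragraph{The sum $S$.}
Put $h_n(x) := \chi(x) / (z_n - x)$ and $\tilde{S} := \frac1n \sum_j \gamma_j h_n(y_j)$, so that $S = \tilde{S}$ if $N = 0$. The sequence $h_n$ converges in $\mathcal{B}$, so Lemma \ref{lem:unif} for $\pm h_n$ gives $\E X_n(h_n)^2 = O(1)$. As $\mu(h_n) = \gf'(z_n)$, conditioning on $y$ yields
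\begin{equation} \label{eq:S}
  \E \big( \tilde{S} - \gf'(z_n) \big)^2 = \frac{1}{\theta n^2} \E \sum_j h_n(y_j)^2 + \frac{1}{n^2} \E X_n(h_n)^2 = O(n^{-1}).
\end{equation}
Therefore $a_n - S \to a - \gf'(z) = \Hf'(z)$ in probability. The limit is positive because $z > c(a)$. It follows that $Y \to \Hf'(z)^{\theta - 1}$ in probability.

\paragraph{Passage to the limit.}
We claim that
\begin{equation} \label{eq:Y}
  \E Y^q = O(1) \quad \text{for some } q > 1.
\end{equation}
Granting this, consider $W Y \one_{\mathcal{E}_n} - \Hf'(z)^{\theta - 1} \tilde{W}$. On $\mathcal{E}_n \cap \{ N = 0 \}$ it equals $\tilde{W} (Y - \Hf'(z)^{\theta - 1})$, so it tends to $0$ in probability. By \eqref{eq:W}, \eqref{eq:Y} and H\"older's inequality, it is bounded in $L^p$ for $1 < p < q$. Its mean therefore tends to $0$, and \eqref{eq:W} gives the proposition.

If $\beta \geq 2$, then $Y \leq a_n^{\theta - 1}$, so \eqref{eq:Y} holds and the proof is complete. If $\beta < 2$, then $Y$ has an integrable singularity at $S = a_n$, and we need a bound on the density of $S$ near that point.

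\begin{proof}[Proof of \eqref{eq:Y} when $\beta < 2$]
  Let $\epsilon := \Hf'(z)/4$, so that $a - 3\epsilon = \gf'(z) + \epsilon > 0$. Consider any sum $Z = \sum_{j=1}^m \kappa_j \gamma_j$ with $m \geq 1$ and constants $\kappa_j > 0$. Its density $p_Z(t)$ is proportional to
  \[
    t^{m\theta - 1} \int e^{-\theta t \sum_j v_j / \kappa_j} \prod_j v_j^{\theta - 1} \, dv,
  \]
  the integral being over the simplex $\{ v_j > 0, \ \sum_j v_j = 1 \}$. So $t^{-m\theta} p_Z(t)$ is decreasing, and for $t \geq \epsilon$,
  \begin{equation} \label{eq:dens}
    \PP(Z > t - \epsilon) \geq \int_0^{\epsilon} p_Z(t - s) \, ds \geq p_Z(t) \int_0^{\epsilon} (1 - s/\epsilon)^{m\theta} ds = \frac{\epsilon \, p_Z(t)}{m\theta + 1}.
  \end{equation}

  Condition on a value of $y$ for which $\Omega$ occurs. Write $S = S' + S''$, where $S''$ consists of the $N$ terms with $y_j > d$. The two parts are independent, and $S' \leq \tilde{S}$. If $S \geq a - \epsilon$, then $S' \geq a - 2\epsilon$ or $S'' \geq \epsilon$. Splitting the convolution accordingly and using \eqref{eq:dens}, we see that the conditional density of $S$ on $[a - \epsilon, \infty)$ is at most
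  \[
    \sup_{t \geq a - 2\epsilon} p_{S'}(t) + \sup_{t \geq \epsilon} p_{S''}(t) \leq \frac{n\theta + 1}{\epsilon} \PP \big( \tilde{S} > \gf'(z) + \epsilon \bigm| y \big) + \frac{N\theta + 1}{\epsilon}.
  \]
  (If one of the two sums is empty, its alternative cannot occur and its term on the left is omitted.) By Chebyshev's inequality, \eqref{eq:S} and \eqref{eq:N}, the mean of the right side is at most $C$. Choose $q > 1$ with $q(1 - \theta) < 1$. Once $a_n > a - \epsilon/2$, separating the cases $S < a - \epsilon$ and $S \geq a - \epsilon$ gives
  \[
    \E Y^q \leq (\epsilon/2)^{q(\theta - 1)} + C \int_0^{a_n} t^{q(\theta - 1)} \, dt = O(1). \qedhere
  \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP}
J.~Baik, G.~Ben Arous and S.~P\'ech\'e.
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.} 33 (2005), 1643--1697.

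\bibitem{BW}
J.~Baik and D.~Wang.
On the largest eigenvalue of a Hermitian random matrix model with spiked external source I. Rank one case.
\emph{Int. Math. Res. Not.} (2011), 5164--5240. arXiv:1010.4604.

\bibitem{BDG}
G.~Ben Arous, A.~Dembo and A.~Guionnet.
Aging of spherical spin glasses.
\emph{Probab. Theory Related Fields} 120 (2001), 1--67.

\bibitem{BBLP}
M.~Bertola, R.~Buckingham, S.-Y.~Lee and V.~Pierce.
Spectra of random Hermitian matrices with a small-rank external source: the supercritical and subcritical regimes.
\emph{J. Stat. Phys.} 153 (2013), 654--697.

\bibitem{Forrester}
P.~J.~Forrester.
Probability densities and distributions for spiked and general variance Wishart $\beta$-ensembles.
\emph{Random Matrices Theory Appl.} 2 (2013), 1350011. arXiv:1101.2261.

\bibitem{GM}
A.~Guionnet and M.~Ma\"ida.
A Fourier view on the $R$-transform and related asymptotics of spherical integrals.
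\emph{J. Funct. Anal.} 222 (2005), 435--490. arXiv:math/0406121.

\bibitem{Johansson}
K.~Johansson.
On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem{KW}
A.~Kume and A.~T.~A.~Wood.
Saddlepoint approximations for the Bingham and Fisher--Bingham normalising constants.
\emph{Biometrika} 92 (2005), 465--476.

\bibitem{Maida}
M.~Ma\"ida.
Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles.
\emph{Electron. J. Probab.} 12 (2007), 1131--1150. arXiv:math/0609738.

\bibitem{MP}
P.~Mergny and M.~Potters.
Rank one HCIZ at high temperature: interpolating between classical and free convolutions.
arXiv:2101.01810.

\bibitem{Mo}
M.~Y.~Mo.
Rank 1 real Wishart spiked model.
\emph{Comm. Pure Appl. Math.} 65 (2012), 1528--1638. arXiv:1101.5144.

\bibitem{NBGIR}
P.~Navez, D.~Bitouk, M.~Gajda, Z.~Idziaszek and K.~Rz\c{a}\.zewski.
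Fourth statistical ensemble for the Bose--Einstein condensate.
\emph{Phys. Rev. Lett.} 79 (1997), 1789--1792.

\bibitem{Peche}
S.~P\'ech\'e.
The largest eigenvalue of small rank perturbations of Hermitian random matrices.
\emph{Probab. Theory Related Fields} 134 (2006), 127--173.

\bibitem{Wang}
D.~Wang.
The largest eigenvalue of real symmetric, Hermitian and Hermitian self-dual random matrix models with rank one external source, part I.
\emph{J. Stat. Phys.} 146 (2012), 719--761. arXiv:1012.4144.

\end{thebibliography}

\end{document}
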